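# Bridges in Trees and Nonamenable Products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pemantle and Peres showed that a product of two infinite, locally finite graphs has no invariant random spanning tree when a closed nonamenable group acts on one factor and a group with an infinite orbit acts on the other. We give a short proof of this theorem, in its general form for group actions on countable sets. Two disjoint subtrees of a tree are joined by a unique shortest path. For a suitable pair of subtrees, the first coordinate of an endpoint of this path has an almost invariant law, and this forces amenability.

*Key words:* amenability, invariant spanning trees, treeable groups.

## 1. Introduction

Every finite connected graph has a random spanning tree whose law respects all its symmetries, since one can choose a tree uniformly. An infinite graph may have no such random tree, and Pemantle and Peres (2000) found many examples among direct products. This note derives their theorem from one elementary property of trees and the definition of amenability.

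**Definition.** A *spanning tree* of a graph with edge set $E$ is a connected acyclic subgraph containing every vertex. A *random spanning tree* is given by a Borel probability measure on $\{0,1\}^E$ that is carried by spanning trees. It is *invariant* under a group of automorphisms if the group preserves this measure.

**Theorem 1.1** (Pemantle and Peres). *Consider infinite, locally finite graphs $X$ and $Y$, a closed subgroup $G$ of $\mathrm{Aut}(X)$, and a subgroup $H$ of $\mathrm{Aut}(Y)$ with an infinite orbit. If $X\times Y$ has a $G\times H$-invariant random spanning tree, then $G$ is amenable.*

Here two vertices of $X\times Y$ are neighbors when they agree in one coordinate and are neighbors in the other. The topology on $\mathrm{Aut}(X)$ is that of pointwise convergence.

There is a companion statement for groups, in which the tree may use arbitrary edges.

**Definitions.** (i) A spanning tree *on a countable set* is a spanning tree of the complete graph on that set. Infinite degrees are allowed.

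(ii) A countable group is *treeable* if it carries a random spanning tree that is invariant under right multiplication.

**Theorem 1.2** (Pemantle and Peres). *If the product of two countably infinite groups is treeable, then both factors are amenable.*

The original proof treats both theorems together. It constructs an equivariant system of finite neighborhoods in $X$, and uses them to define random equivalence relations by four conditions on paths in the tree. A parity argument shows that the classes are finite, and an averaging method of Adams and Lyons (1991) then gives an invariant mean.

Other approaches pass through measured equivalence relations. As Lyons observed (see Pemantle and Peres (2000)), Theorem 1.2 follows from the theory of cost of Gaboriau (2000). An analogue for locally compact second countable groups appears in Hjorth (2008). Tserunyan and Tucker-Drob (2026), who point out a repairable gap there, derive it from a structure theory of amenable subrelations, built on the end selection theorem of Adams (1988). Their results cover groups not treated here, such as connected Lie groups.

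Our proof takes its starting point from Pemantle and Peres: two disjoint slabs in $X\times Y$, one an $H$-translate of the other, each likely to contain a given path of the tree. The place where a path first leaves a slab also occurs in their parity argument. The new step is to notice that this single random point already has an almost invariant law. The neighborhoods, the equivalence relations, the finiteness argument and the Adams–Lyons method are then all unnecessary. The argument is an approximate version of a classical fact (compare Serre (1980), §I.6): a group that preserves each of two disjoint subtrees fixes the *bridge*, or shortest path, between them.

Section 2 recalls a standard criterion for amenability, with its proof. Section 3 proves the general theorem of Pemantle and Peres and deduces Theorems 1.1 and 1.2.

## 2. Background on invariant means

A locally compact group $G$, with left Haar measure, is *amenable* if $L^\infty(G)$ has an invariant *mean*. This is a positive linear functional $M$ with $M(1)=1$ and $M(L_gf)=M(f)$ for all $f\in L^\infty(G)$ and $g\in G$, where $L_gf(k):=f(gk)$.

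When $G$ acts on a countable set $X$ and $\nu$ is a probability measure on $X$, write $g\nu(x):=\nu(g^{-1}x)$. The following lemma is the easy direction of the Day–Reiter criterion; see Paterson (1988). The averaging over cosets is standard, and Pemantle and Peres use it too.

**Lemma 2.1.** *Let a locally compact group $G$ act on a countable set $X$ with compact stabilizers. If there are probability measures $\nu_n$ on $X$ such that $\|g\nu_n-\nu_n\|_1\to0$ for every $g\in G$, then $G$ is amenable.*

*Proof.* Choose a base point in each orbit, and let $K_x$ be the set of elements of $G$ that send the base point of the orbit of $x$ to $x$. Then $K_x$ is a left coset of a stabilizer, and $gK_x=K_{gx}$. Its Haar measure is finite because it is compact, and positive because countably many left translates of it cover $G$.

For $f\in L^\infty(G)$, let $\bar f(x)$ be the average of $f$ over $K_x$. Then $\overline{L_gf}(x)=\bar f(gx)$, so the means $M_n(f):=\sum_x\nu_n(x)\bar f(x)$ satisfy
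$$
|M_n(L_gf)-M_n(f)|\le\|f\|_\infty\,\|g\nu_n-\nu_n\|_1\to0 .
$$
The set of means is weak\* compact, and any cluster point of $(M_n)$ is invariant. ∎

## 3. Bridges in spanning trees of product sets

The next statement, which contains both theorems of the introduction, is Theorem 4.1 of Pemantle and Peres (2000).

**Theorem 3.1.** *Let $X$ and $Y$ be nonempty countable sets. Suppose that a locally compact group $G$ acts on $X$ with compact stabilizers, and that a group $H$ acts on $Y$ so that*
$$
\text{every finite } F\subset Y \text{ is disjoint from } hF \text{ for some } h\in H. \tag{3.1}
$$
*If there is a $G\times H$-invariant random spanning tree $\Gamma$ on the set $X\times Y$, then $G$ is amenable.*

Acyclicity enters only through the following well-known fact.

**Lemma 3.2.** *If $A$ and $B$ are disjoint nonempty subtrees of a tree, then exactly one vertex of $A$ is nearest to $B$.*

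*Proof.* A shortest path from $A$ to $B$ meets $A$ only at its first vertex. Suppose two such paths start at different vertices $a$ and $a'$. Joining their far ends inside $B$ gives a walk from $a$ to $a'$ that uses no edge of $A$. Since $A$ also connects $a$ to $a'$, the tree contains a cycle, which is absurd. ∎

*Proof of Theorem 3.1.* Fix $o\in X$ and $y\in Y$. Take finite sets $F_n\ni y$ increasing to $Y$, and $h_n\in H$ with $h_nF_n\cap F_n=\emptyset$. For $x\in X$, let

- $A_n(x)$ be the component of $(x,y)$ in the restriction of $\Gamma$ to $X\times F_n$;
- $B_n(x)$ be the component of $(x,h_ny)$ in the restriction of $\Gamma$ to $X\times h_nF_n$.

These are disjoint subtrees of $\Gamma$. By Lemma 3.2 we may define
$$
Z_n(x):=\text{the $X$-coordinate of the vertex of $A_n(x)$ nearest to $B_n(x)$ in $\Gamma$.}
$$
This is a Borel function of $\Gamma$, since components and distances are determined by the presence or absence of countably many finite paths. Let $\nu_n$ be the law of $Z_n(o)$, and fix $g\in G$.

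The element $g$ preserves both $X\times F_n$ and $X\times h_nF_n$. Hence $Z_n(go)$, computed in $g\Gamma$, equals $gZ_n(o)$, computed in $\Gamma$. As $g\Gamma$ and $\Gamma$ have the same law,
$$
Z_n(go)\ \text{ has law }\ g\nu_n. \tag{3.2}
$$

The path in $\Gamma$ from $(o,y)$ to $(go,y)$ is finite, so it lies in $X\times F_n$ for all large $n$. Therefore
$$
\varepsilon_n:=\mathbf P[A_n(o)\ne A_n(go)]\to0 .
$$
For each $x$, the subtree $B_n(x)$, computed in $h_n\Gamma$, equals $h_nA_n(x)$, computed in $\Gamma$. As $h_n\Gamma$ and $\Gamma$ have the same law, $\mathbf P[B_n(o)\ne B_n(go)]=\varepsilon_n$ as well.

If $A_n(o)=A_n(go)$ and $B_n(o)=B_n(go)$, then $Z_n(o)=Z_n(go)$ by definition. Together with (3.2), this gives
$$
\|g\nu_n-\nu_n\|_1\le 2\,\mathbf P[Z_n(o)\ne Z_n(go)]\le4\varepsilon_n\to0 .
$$
By Lemma 2.1, $G$ is amenable. ∎

**Remark.** The topology of $G$ and the compactness of the stabilizers were used only in the last line. For an arbitrary group $G$ acting on $X$, the same measures $\nu_n$ yield a $G$-invariant mean on $\ell^\infty(X)$.

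*Proof of Theorem 1.1.* Since $X\times Y$ has a spanning tree, $X$ and $Y$ are connected, and hence countable. The stabilizer of a vertex in $\mathrm{Aut}(X)$ is open, and it is compact because it permutes each of the finite spheres about that vertex. So the closed subgroup $G$ is locally compact and has compact stabilizers.

To check (3.1), let $y\in Y$ have an infinite orbit. A finite set $F\subset Y$ lies in some ball of radius $r$ about $y$. Balls are finite, so some $h\in H$ moves $y$ a distance greater than $2r$, and then $hF\cap F=\emptyset$. Thus Theorem 3.1 applies to the vertex sets of $X$ and $Y$. ∎

*Proof of Theorem 1.2.* Let each of the two discrete groups $G$ and $H$ act on itself by $g\cdot x:=xg^{-1}$. The stabilizers are trivial, and (3.1) holds with any $h$ outside the finite set $F^{-1}F$. By Theorem 3.1, $G$ is amenable, and by symmetry so is $H$. ∎
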